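\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the factorial bound for topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borot, Eynard and Giacchetto bounded the correlators $\omega_{g,n}$ of topological recursion by $(2g-2+n)!$, up to exponential factors, using intersection theory on the moduli space of curves. We derive their theorem directly from the residue formula, using Cauchy's inequalities and one induction. The argument also applies to irregular spectral curves and to ramification points of any order.
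\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Incipit}
Topological recursion \cite{EO07} computes the genus expansion of many problems in enumerative geometry and random matrix theory. These expansions usually diverge. To study them by Borel summation, one first needs a factorial upper bound on their coefficients.

The first general bound is due to Eynard \cite{Eyn19}, who estimated the contour integrals in the recursion and obtained $(5g)!$. The expected order $(2g)!$ was reached by Borot, Eynard and Giacchetto \cite{BEG24}, whose proof is, to our knowledge, the only one so far. They rewrite the recursion as a quantum Airy structure and dominate it by that of the Painlev\'e~I curve. They then express the Painlev\'e~I amplitudes as intersection numbers of $\psi$-classes, to which they apply a uniform estimate of Aggarwal \cite{Agg21}. Sharp uniform asymptotics have since been found for the intersection numbers attached to the Bessel and Airy curves \cite{GNYZ24,GYZ26}.

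This note shows that the general bound requires no information about any particular curve. A direct estimate of the contour integrals suffices, once the norm and the contours are suitably chosen.

\subsection{Main results}
Let $(\Sigma,x,y,\omega_{0,2})$ be a spectral curve with a finite set $\mf{a}$ of simple ramification points, in the sense of Definition~\ref{def:curve}. This includes all regular spectral curves. Denote its correlators by $\omega_{g,n}$ and its free energies by $\omega_{g,0}$.

\begin{mainthm}
Let $K$ be a compact subset of an open set $U \subset \Sigma \setminus \mf{a}$ carrying a coordinate $Z$. There are constants $\ms{S},\ms{A} > 0$, depending only on the spectral curve, $Z$ and $K$, such that
\begin{equation}\label{eq:main}
	\bigg| \frac{\omega_{g,n}(z_1,\dots,z_n)}{\dd Z(z_1) \cdots \dd Z(z_n)} \bigg|
	\leq \ms{S} \, \frac{\Gamma(2g-2+n)}{\ms{A}^{2g-2+n}}
	\leq \ms{T} \, \frac{(3g-3+2n)!}{\ms{B}^g \, \ms{C}^n \, g! \, n!}
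\end{equation}
for all $g \geq 0$ and $n \geq 1$ with $2g-2+n > 0$ and all $z_1,\dots,z_n \in K$. Here $\ms{T} = \ms{S}\ms{A}^2$, $\ms{B} = \ms{A}^2$ and $\ms{C} = \ms{A}$. Moreover, there are constants $\ms{S}_0,\ms{A}_0 > 0$, depending only on the spectral curve, such that
\begin{equation}\label{eq:main:free}
	|\omega_{g,0}| \leq \ms{S}_0 \, \frac{\Gamma(2g-2)}{\ms{A}_0^{2g-2}}
	\qquad \text{for all } g \geq 2 .
\end{equation}
\end{mainthm}

This contains the three assertions of the main theorem of \cite{BEG24}, with a constant $\ms{S}$ that is independent of $n$. The proof occupies Sections~\ref{sec:bounds} and~\ref{sec:proof}, and uses nothing about topological recursion beyond its definition.

\subsection{Proof strategy}
Computing $\omega_{g,n}$ takes $N = 2g-2+n$ successive residues. We take them on circles whose radii decrease from $2$ to $1$ in steps of $1/N$, and we measure a function by the sum of the absolute values of its Fourier coefficients. There are then three kinds of cost.
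\begin{itemize}
	\item Each residue costs a constant, because the singular part of the recursion kernel merely discards some terms of a Laurent series.
	\item A factor $\omega_{0,2}$ joining two circles that are $d$ steps apart costs $O(N^2/d^2)$. Since $\sum d^{-2}$ converges, the cost is still $O(N^2)$ after summing over the choice of the second circle.
	\item A factor $\omega_{0,2}$ joining a circle to one of $z_2,\dots,z_n$ costs $O(1)$, hence $O(N)$ after summing over the choice of the point.
\end{itemize}
There are $g$ factors of the second kind and $n-1$ of the third, which gives $N^{2g+n-1} = N^{N+1}$ up to an exponential. To turn this count into an induction, we estimate products of correlators, for which the recursion is linear.

\subsection{Comments}
The closest earlier argument is that of \cite{Eyn19}, which also shrinks the contour at each step. It uses the supremum norm and bounds every $\omega_{0,2}$ by its worst case. The first two points above remove these two losses. Our tools are classical. The norm is that of the Wiener algebra, or equivalently of Cauchy's method of majorants. Dividing an interval of radii into $N$ equal steps is Ovsyannikov's device \cite{Ovs65}. It is also well known that the recursion becomes linear for disconnected quantities, see for instance \cite{KS18,Ale22}.

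Irregular curves and higher ramification were left open in \cite{BEG24}. The former are included in the main theorem, and the latter are treated in Section~\ref{sec:higher}. On the other hand, we make no attempt to match the numerical growth rates computed in \cite{BEG24}, and we do not revisit the lower bounds or the formal local curves discussed there.

\section{Topological recursion: correlators and norms}

\subsection{Spectral curves and topological recursion}

\begin{definition}\label{def:curve}
A \emph{spectral curve} consists of a smooth complex curve $\Sigma$, two possibly multivalued functions $x,y$ with meromorphic differentials, and a symmetric bidifferential $\omega_{0,2}$ that is holomorphic except for a double pole with biresidue $1$ on the diagonal. The zeros of $\dd x$ are assumed to be simple and to form a finite set $\mf{a}$. Near $a \in \mf{a}$, let $\sigma_a$ be the non-trivial holomorphic involution preserving $x$. We assume that $y \, \dd x$ is holomorphic at $a$ and that $y \circ \sigma_a \not\equiv y$.
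\end{definition}

The last assumption holds for \emph{regular} curves, where $y$ is holomorphic at $a$ and $\dd y(a) \neq 0$. It also holds in the irregular case of \cite{DN18}, where $y$ has a simple pole at $a$.

For $n \geq 1$ and $2g-2+n > 0$, the \emph{correlators} are defined by
\begin{multline}\label{eq:TR}
	\omega_{g,n}(z_1,z_J) = \sum_{a \in \mf{a}} \Res_{z=a}
	\frac{\frac12 \int_{\sigma_a(z)}^{z} \omega_{0,2}(z_1,\cdot)}{\bigl(y(z)-y(\sigma_a(z))\bigr) \dd x(z)}
	\bigg( \omega_{g-1,n+1}(z,\sigma_a(z),z_J) \\
	+ \sum_{\substack{g_1+g_2=g \\ J_1 \sqcup J_2 = J}}^{\text{no }(0,1)}
	\omega_{g_1,1+|J_1|}(z,z_{J_1}) \, \omega_{g_2,1+|J_2|}(\sigma_a(z),z_{J_2}) \bigg) ,
\end{multline}
where $J = \{2,\dots,n\}$. Terms containing $\omega_{0,1}$ or a negative genus are omitted. For $g \geq 2$, the \emph{free energies} are
\begin{equation}\label{eq:free}
	\omega_{g,0} = \frac{1}{2-2g} \sum_{a \in \mf{a}} \Res_{z=a} \bigg( \int_a^z y \, \dd x \bigg) \omega_{g,1}(z) .
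\end{equation}

Near a given point of $(\Sigma \setminus \mf{a})^n$, the residues in \eqref{eq:TR} are integrals over fixed small circles. By induction, $\omega_{g,n}$ is therefore holomorphic on $(\Sigma \setminus \mf{a})^n$, diagonals included, whenever $2g-2+n > 0$.

\subsection{The recursion in coordinates}
Fix $K$ and $Z$ as in the main theorem. Near each $a \in \mf{a}$, choose a coordinate $\zeta$ with $x = x(a) + (\epsilon\zeta)^2$, so that $\sigma_a(\zeta) = -\zeta$. For $\epsilon > 0$ small enough, the closed discs $D_a = \{|\zeta| \leq 4\}$ are disjoint from each other and from $K$, and
\begin{equation*}
	\theta_a(\zeta) \coloneqq \frac{-1}{\bigl(y(\zeta)-y(-\zeta)\bigr) \, x'(\zeta)}
\end{equation*}
is holomorphic on $D_a$ apart from a possible pole at $0$. Put $D = \bigsqcup_a D_a$. We identify the points of $D_a$ with their coordinates.

Let $W_{g,n}$ be the function obtained from $\omega_{g,n}$ on dividing by $\dd Z$ for each variable in $K$, and by $\dd\zeta$ for each variable in $D$. For $z \in K \cup D$ and $\zeta \in D_a$ we have
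\begin{equation}\label{eq:W02}
	W_{0,2}(z,\zeta) = \frac{\mathbf{1}_{z \in D_a}}{(z-\zeta)^2} + \phi_a(z,\zeta) ,
\end{equation}
where $\phi_a$ is holomorphic near the compact set $(K \cup D) \times D_a$. The same is then true of $H_a(z,\zeta) \coloneqq \frac12 \int_{-\zeta}^{\zeta} \phi_a(z,t) \, \dd t$. For a circle $\gamma \subset D_a$ centred at $a$, define
\begin{equation}\label{eq:K}
	\mc{K}_\gamma[f](z_1,z_J) \coloneqq \frac{1}{2\pi i} \oint_{\gamma}
	\bigg( \mathbf{1}_{z_1 \in D_a} \frac{\zeta}{z_1^2-\zeta^2} + H_a(z_1,\zeta) \bigg)
	\theta_a(\zeta) \, f(\zeta,z_J) \, \dd\zeta .
\end{equation}
Then \eqref{eq:TR} reads
\begin{multline}\label{eq:TR:local}
	W_{g,n}(z_1,z_J) = \sum_{a \in \mf{a}} \mc{K}_{\gamma_a} \bigg[ W_{g-1,n+1}(\zeta,-\zeta,z_J) \\
	+ \sum_{\substack{g_1+g_2=g \\ J_1 \sqcup J_2 = J}}^{\text{no }(0,1)}
	W_{g_1,1+|J_1|}(\zeta,z_{J_1}) \, W_{g_2,1+|J_2|}(-\zeta,z_{J_2}) \bigg] .
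\end{multline}
Inside $D_a$, the integrand can only be singular at $0$ and at the points $\pm z_j$ with $z_j \in D_a$. Hence $\gamma_a \subset D_a$ may be any circle centred at $a$ that leaves $z_1,\dots,z_n$ strictly outside.

\subsection{The Wiener norm}
A \emph{site} is either a point of $K$ or a circle $\{|\zeta| = r\} \subset D_a$ with $a \in \mf{a}$ and $1 \leq r \leq 2$. Let $L = (s_1,\dots,s_m)$ be a list of sites, with repetitions allowed, and let $f$ be holomorphic near $s_1 \times \cdots \times s_m$. Freeze the variables attached to points, and expand $f$ as a Laurent series $\sum_k f_k \prod_i \zeta_i^{k_i}$ in the variables attached to circles. If these circles have radii $r_i$, set
\begin{equation*}
	\|f\|_L \coloneqq \sum_k |f_k| \prod_i r_i^{k_i} < \infty .
\end{equation*}
When all sites are points, this is $|f(s_1,\dots,s_m)|$. We use three properties of this norm.
\begin{enumerate}
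	\item[(N1)] It is submultiplicative. A site on whose variable $f$ does not depend can be dropped.
	\item[(N2)] It is invariant under $\zeta_i \mapsto -\zeta_i$. It does not increase when two variables attached to the same circle are set equal.
	\item[(N3)] If $f$ is holomorphic and $|f| \leq b$ when the circle variables range over the full discs $D_a$, then $\|f\|_L \leq 2^m b$.
\end{enumerate}
The first two follow from the triangle inequality. The third follows from Cauchy's inequalities and $\sum_{k \geq 0} (r_i/4)^k \leq 2$.

\section{Upper bounds on nested circles}
\label{sec:bounds}

Fix an integer $N \geq 1$. From now on we only use the circles
\begin{equation*}
	\gamma_{a,\ell} \coloneqq \{ |\zeta| = 1 + \ell/N \} \subset D_a ,
	\qquad a \in \mf{a}, \quad \ell \in \{0,1,\dots,N\} .
\end{equation*}
We call $\ell$ the \emph{level} of $\gamma_{a,\ell}$. The letters $I,J,L$ now denote lists of sites.

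\subsection{One step of the recursion}

\begin{lemma}\label{lem:basic}
There is a constant $M \geq 1$, independent of $N$, such that the following holds for every circle $\gamma = \gamma_{a,\ell}$.
\begin{enumerate}
	\item[(i)] $\|W_{0,2}(\zeta,-\zeta)\|_{\gamma} \leq M$, and $\|W_{0,2}\|_{(\gamma,p)} \leq M$ for all $p \in K$.
	\item[(ii)] $\|W_{0,2}\|_{(\gamma,\gamma')} \leq MN^2/(\ell'-\ell)^2$ for every circle $\gamma'$ of level $\ell' > \ell$.
	\item[(iii)] If $s$ is a point or a circle of level greater than $\ell$, then $\|\mc{K}_\gamma[f]\|_{(s,J)} \leq M \|f\|_{(\gamma,J)}$ for all $J$ and $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (N3), the norms of $\phi_a$, $H_a$ and $\theta_a$ are bounded by a constant $E \geq 1$ independent of the sites. For $\theta_a$, first factor out its pole $\zeta^{-d}$, which has norm at most $1$. We take $M = 3E^2$.

Claim (i) follows from \eqref{eq:W02}, since $\|(2\zeta)^{-2}\|_\gamma \leq 1$.

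For (ii), the series $(z-\zeta)^{-2} = \sum_{k \geq 1} k \, \zeta^{k-1} z^{-k-1}$ has positive coefficients. Its norm is thus its value at the two radii, namely $N^2/(\ell'-\ell)^2$. This number is at least $1$, so adding $\phi_a$ costs at most a factor $1+E$.

For (iii), put $u = \theta_a f$, so that $\|u\| \leq E\|f\|$. Suppose that $s \subset D_a$. Since
\begin{equation*}
	\frac{\zeta}{z_1^2-\zeta^2} = \sum_{k \geq 1} \zeta^{2k-1} z_1^{-2k} ,
\end{equation*}
the first term of \eqref{eq:K} keeps the monomials of $u$ of degree $-2,-4,\dots$ in $\zeta$, and replaces $\zeta$ by $z_1$ in them. As $|z_1| > |\zeta|$, its norm is at most $\|u\|$. For other $s$ this term is absent. The second term of \eqref{eq:K} is the coefficient of $\zeta^{-1}$ in $H_a u$. As $\gamma$ has radius at most $2$, its norm is at most $2\|H_a u\|_{(s,\gamma,J)} \leq 2E\|u\|$. In total, $\|\mc{K}_\gamma[f]\| \leq (1+2E)E\|f\|$.
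\end{proof}

For an integer $h \geq 0$ and a non-empty list $L$, write $\chi_h(L) = 2h-2+|L|$. If $\chi_h(L) > 0$, define the \emph{weight}
\begin{equation*}
	w_h(L) \coloneqq \|W_{h,|L|}\|_L .
\end{equation*}
If $\chi_h(L) = 0$, then $h = 0$ and $L$ is a pair. For circles $\gamma,\gamma'$ of levels $\ell,\ell'$ and a point $p$, we set
\begin{equation}\label{eq:pairs}
	w_0(\gamma,\gamma') \coloneqq \frac{MN^2}{\max\{1,(\ell-\ell')^2\}} ,
	\qquad\qquad
	w_0(\gamma,p) \coloneqq M .
\end{equation}
No other pairs will occur.

\begin{corollary}\label{cor:step}
Let $0 \leq \ell < N$. If $\chi_h(s,I) > 0$ and all circles in $(s,I)$ have level greater than $\ell$, then
\begin{equation}\label{eq:step}
	w_h(s,I) \leq M \sum_{a \in \mf{a}} \bigg( w_{h-1}(\gamma_{a,\ell},\gamma_{a,\ell},I)
	+ \sum_{\substack{h_1+h_2=h \\ I_1 \sqcup I_2 = I}}^{\textup{no }(0,1)}
	w_{h_1}(\gamma_{a,\ell},I_1) \, w_{h_2}(\gamma_{a,\ell},I_2) \bigg) .
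\end{equation}
\end{corollary}

\begin{proof}
The assumption on levels allows $\gamma_a = \gamma_{a,\ell}$ in \eqref{eq:TR:local}. Apply Lemma~\ref{lem:basic}(iii), then (N1) and (N2). The function $W_{0,2}$ occurs only as $W_{0,2}(\zeta,-\zeta)$ or $W_{0,2}(\pm\zeta,z_j)$. By Lemma~\ref{lem:basic}(i) and (ii), its norm is then at most the corresponding weight \eqref{eq:pairs}.
\end{proof}

\subsection{Upper bound on products of correlators}

\begin{definition}\label{def:Phi}
Let $\chi \in \{0,\dots,N\}$. A list $L$ is \emph{$\chi$-admissible} if it consists of circles followed by at most $2N$ points, all its circles have level at least $\chi$, and no level occurs more than twice. For such a list, set
\begin{equation*}
	\Phi_\chi(L) \coloneqq \sum \prod_i w_{h_i}(L_i) .
\end{equation*}
The sum runs over the unordered partitions of $L$ into blocks $L_i$, each containing at least one circle, and over the integers $h_i \geq 0$ such that
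\begin{equation*}
	\chi_{h_i}(L_i) \geq 0 \quad \text{for all } i ,
	\qquad\qquad
	\sum_i \chi_{h_i}(L_i) = \chi .
\end{equation*}
Entries in different positions of $L$ count as different, and blocks inherit the order of $L$. For the empty list, $\Phi_\chi(\varnothing) = \delta_{\chi,0}$.
\end{definition}

\begin{proposition}\label{prop:Phi}
Let $\Lambda = (11+|\mf{a}|)M$. If $L$ is $\chi$-admissible and has $c$ circle entries, then
\begin{equation*}
	\Phi_\chi(L) \leq \Lambda^{2\chi+c} \, N^{\chi+c} .
\end{equation*}
\end{proposition}

\begin{proof}
We argue by induction on $2\chi+c$. If $c = 0$, no block is allowed, so $\Phi_\chi(L) \leq 1$. Otherwise $L = (s,J)$ with $s$ a circle, and we claim that
\begin{equation}\label{eq:linear}
	\Phi_\chi(s,J) \leq \sum_{s' \in J} w_0(s,s') \, \Phi_\chi(J \setminus s')
	+ M \sum_{a \in \mf{a}} \Phi_{\chi-1}(\gamma_{a,\chi-1},\gamma_{a,\chi-1},J) ,
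\end{equation}
where the last sum is absent if $\chi = 0$. The lists in the first sum are $\chi$-admissible. Those in the second are $(\chi-1)$-admissible, because the level $\chi-1$ does not occur in $J$.

To prove \eqref{eq:linear}, consider in each term of $\Phi_\chi(s,J)$ the factor $w_h(s,I)$ containing the first entry. The terms with $\chi_h(s,I) = 0$ add up to the first sum. In the other terms $\chi \geq \chi_h(s,I) > 0$, and we apply \eqref{eq:step} to this factor with $\ell = \chi-1$. This replaces the block $(s,I)$ by one or two blocks, each containing a copy of $\gamma_{a,\chi-1}$, and lowers $\sum_i \chi_{h_i}(L_i)$ by one. We thus obtain $M$ times terms of $\Phi_{\chi-1}(\gamma_{a,\chi-1},\gamma_{a,\chi-1},J)$. None is obtained twice, since the blocks containing the two new entries, with their genera, determine $I$ and $h$. This proves the claim.

We now bound the right-hand side of \eqref{eq:linear}. By admissibility,
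\begin{equation*}
	\sum_{\text{circles } s' \in J} w_0(s,s') \leq 2MN^2 \bigg( 1 + 2\sum_{d \geq 1} \frac{1}{d^2} \bigg) \leq 9MN^2 ,
	\qquad
	\sum_{\text{points } s' \in J} w_0(s,s') \leq 2MN .
\end{equation*}
The list $J \setminus s'$ has $c-2$ circles in the first case and $c-1$ in the second. The lists in the last sum of \eqref{eq:linear} have $c+1$ circles. The induction hypothesis applies to all of them, and gives
\begin{align*}
	\Phi_\chi(L)
	&\leq 9MN^2 \cdot \Lambda^{2\chi+c-2} N^{\chi+c-2}
	+ 2MN \cdot \Lambda^{2\chi+c-1} N^{\chi+c-1}
	+ |\mf{a}|M \cdot \Lambda^{2\chi+c-1} N^{\chi+c} \\
	&\leq \Lambda^{2\chi+c} N^{\chi+c} . \qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Correlators}
Take $N = 2g-2+n$ and $z_1,\dots,z_n \in K$. Apply Corollary~\ref{cor:step} to the list $(z_1,\dots,z_n)$, with $h = g$ and $\ell = N-1$. As $n-1 \leq N+1 \leq 2N$, the list $L_a = (\gamma_{a,N-1},\gamma_{a,N-1},z_2,\dots,z_n)$ is $(N-1)$-admissible, and the bracket in \eqref{eq:step} equals $\Phi_{N-1}(L_a)$. Proposition~\ref{prop:Phi} with $c = 2$ yields
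\begin{equation}\label{eq:final}
	|W_{g,n}(z_1,\dots,z_n)| \leq M \sum_{a \in \mf{a}} \Phi_{N-1}(L_a) \leq \Lambda^{2N+1} N^{N+1} .
\end{equation}
Since $N^N \leq e^N N!$ and $N^2 \leq e^N$, we have $N^{N+1} \leq e^{2N} \Gamma(N)$. Recall that $\Lambda$ does not depend on $N$. The first inequality of \eqref{eq:main} therefore holds with
\begin{equation*}
	\ms{S} = \Lambda , \qquad\qquad \ms{A} = (e\Lambda)^{-2} .
\end{equation*}
The second holds because $\frac{(3g-3+2n)!}{(2g-3+n)! \, g! \, n!}$ is a multinomial coefficient, hence at least $1$.

\subsection{Free energies}
Write each residue in \eqref{eq:free} as an integral over a small circle around $a$, in a coordinate chosen once and for all. Apply \eqref{eq:main} with $n = 1$ and with this circle as $K$. Taking the worst constants over $a \in \mf{a}$, we find $\ms{S}',\ms{A}_0 > 0$, depending only on the spectral curve, such that
\begin{equation*}
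	|\omega_{g,0}| \leq \frac{\ms{S}'}{2g-2} \, \frac{\Gamma(2g-1)}{\ms{A}_0^{2g-1}}
	= \frac{\ms{S}'}{\ms{A}_0} \, \frac{\Gamma(2g-2)}{\ms{A}_0^{2g-2}} .
\end{equation*}
This is \eqref{eq:main:free}, and the main theorem is proved. \qed

\section{Further applications}

\subsection{The wave function}
We first recover the Gevrey-$1$ bound of \cite{BEG24} for the logarithm of the wave function.

\begin{corollary}
Let $\beta \colon [0,1] \to \Sigma \setminus \mf{a}$ be a piecewise smooth path. There are $\ms{S}_\beta,\ms{A}_\beta > 0$ such that, for all $\chi \geq 1$,
\begin{equation*}
	\sum_{\substack{g \geq 0, \ n \geq 1 \\ 2g-2+n = \chi}} \frac{1}{n!}
	\bigg| \int_\beta \cdots \int_\beta \omega_{g,n} \bigg|
	\leq \ms{S}_\beta \, \frac{\Gamma(\chi)}{\ms{A}_\beta^{\chi}} .
\end{equation*}
\end{corollary}

\begin{proof}
Cut $\beta$ into finitely many arcs, each contained in a coordinate chart, and let $\lambda$ be their total length in these coordinates. The pair $(K,Z)$ enters the proof of \eqref{eq:main} only through the choice of $\epsilon$ and the constant $E$ in Lemma~\ref{lem:basic}. Both can be chosen to suit all the arcs at once, so \eqref{eq:main} holds with each variable on any arc. The multiple integral is then at most $\ms{S} \lambda^n \Gamma(\chi)/\ms{A}^\chi$ in absolute value, and $\sum_n \lambda^n/n! \leq e^\lambda$.
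\end{proof}

\subsection{Higher ramification}
\label{sec:higher}
Now allow $x = x(a) + (\epsilon\zeta)^{\rho_a}$ near $a \in \mf{a}$, with any $\rho_a \geq 2$, and let $\mu_a$ be the group of $\rho_a$-th roots of unity. Assume that $y$ is meromorphic at $a$ and that $y(\eta\zeta) \not\equiv y(\zeta)$ for all $\eta \in \mu_a \setminus \{1\}$. An example is the $r$-spin curve $x = z^r$, $y = z$. The correlators are defined by the recursion of \cite{BHLMR14,BE13}:
\begin{equation}\label{eq:BE}
	\omega_{g,n}(z_1,\dots,z_n) = - \sum_{a \in \mf{a}} \sum_{Y} \Res_{\zeta = 0}
	\frac{\int_0^\zeta \omega_{0,2}(z_1,\cdot)}{\prod_{\eta \in Y \setminus \{1\}} \bigl( (y(\eta\zeta)-y(\zeta)) \, \dd x(\zeta) \bigr)}
	\sum \prod_i \omega_{h_i,|L_i|}(L_i) .
\end{equation}
Here $Y$ runs over the subsets of $\mu_a$ that contain $1$ and have cardinality $k \geq 2$. The inner sum is over the partitions of $((\eta\zeta)_{\eta \in Y},z_2,\dots,z_n)$ into blocks $L_i$, each containing some $\eta\zeta$, and over the genera $h_i \geq 0$ with $\chi_{h_i}(L_i) \geq 0$ and $\sum_i \chi_{h_i}(L_i) = (2g-2+n) - (k-1)$.

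\begin{theorem}
The correlators defined by \eqref{eq:BE} satisfy \eqref{eq:main}.
\end{theorem}

\begin{proof}
There is now one operator \eqref{eq:K} for each of the finitely many pairs $(a,Y)$. For $\epsilon$ small, its factor $\theta_{a,Y}$ is again holomorphic on $D_a$ apart from a possible pole at $0$. The singular part of its kernel is $\sum_{j \geq 1} \zeta^j z_1^{-j-1}$, which keeps the monomials of degree at most $-2$. Moreover, for $\eta \neq \eta'$, the function $W_{0,2}(\eta\zeta,\eta'\zeta) = (\eta-\eta')^{-2}\zeta^{-2} + \phi_a(\eta\zeta,\eta'\zeta)$ has bounded norm. Hence Lemma~\ref{lem:basic} holds, for a suitable $M$, with these operators and functions.

Property (N2) holds for all rotations. So Corollary~\ref{cor:step} holds with its right-hand side modelled on \eqref{eq:BE}, the entry $s$ being replaced by $k$ copies of $\gamma_{a,\ell}$. In Definition~\ref{def:Phi}, allow each level to occur up to $\rho = \max_a \rho_a$ times. The argument for \eqref{eq:linear} gives the same inequality, with last term
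\begin{equation*}
	M \sum_{a,Y} \Phi_{\chi-k+1}(\underbrace{\gamma_{a,\chi-1},\dots,\gamma_{a,\chi-1}}_{k},J) ,
\end{equation*}
where terms with $\chi-k+1 < 0$ are omitted. Each list here is $(\chi-k+1)$-admissible and has $c+k-1$ circles. Thus $\chi+c$ is unchanged, while $2\chi+c$ drops by $k-1 \geq 1$. The sum of $w_0(s,s')$ over circles is now at most $5\rho MN^2$, so Proposition~\ref{prop:Phi} holds with $\Lambda = (5\rho + 2 + 2^\rho|\mf{a}|)M$. Finally, \eqref{eq:final} becomes
\begin{equation*}
	|W_{g,n}(z_1,\dots,z_n)| \leq M \sum_{a,Y} \Lambda^{2N+2-k} N^{N+1} \leq \Lambda^{2N+1} N^{N+1} ,
\end{equation*}
and we conclude as before.
\end{proof}

\end{document}
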